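\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Griff}{Griff}

\begin{document}

\title[A short proof of a theorem of Bloch and Esnault]{A Short Proof of the Bloch-Esnault Theorem on Algebraic Chern-Simons Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
The Chern forms of a flat bundle vanish, and with them its Chern classes in rational cohomology. On an algebraic variety the Chern classes are also algebraic cycles, and one may ask how much of these cycles is still visible to differential forms. Bloch and Esnault \cite{BE} gave an answer in terms of algebraic Chern-Simons classes. This note contains a short proof of their main theorem.

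\subsection{}
Throughout, $X$ is a smooth connected projective variety over $\C$, $(E,\nabla)$ is an algebraic bundle of rank $r$ on $X$ with an integrable connection, and $n\ge 2$. Let $\sH^q=\Omega^q_{X,\mathrm{closed}}/d\Omega^{q-1}_X$, a sheaf in the Zariski topology. The algebraic Chern-Simons class
\[
w_n(E,\nabla)\in H^0(X,\sH^{2n-1})
\]
is given locally by a fixed nonzero multiple of $\Tr(A^{2n-1})$, where $A$ is the connection matrix in an algebraic frame. The generalized Griffiths group $\Griff^n(X)$ is the quotient of the group of homologically trivial cycles of codimension $n$ by the subgroup of those which bound inside some divisor. Both definitions are recalled below.

\begin{thm}[Bloch-Esnault, {\cite[Theorem 5.6.2]{BE}}]\label{thm:main}
The class $w_n(E,\nabla)$ is zero exactly when $c_n(E)$ is zero in $\Griff^n(X)\otimes\Q$.
\end{thm}

In section \ref{sec:griff} we prove this for every real invariant polynomial of degree $n$, which is the generality stated in \cite{E2}.

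\subsection{}
The proof in \cite{BE} passes through refined characteristic classes in
$\mathbb H^n(X,\mathcal K^m_n\to\Omega^n\to\Omega^{n+1}\to\cdots)$, where $\mathcal K^m_n$ is a Milnor $K$-sheaf. Its longest step shows that these classes lift $w_n$, by means of a Koszul resolution on a flag bundle. The link with $c_n(E)$ is then a differential in the coniveau spectral sequence. A further step compares the refined classes with analytic secondary classes, so that one can apply either Reznikov's torsion theorem \cite{Re} or Simpson's theorem on deformation to a variation of Hodge structure \cite{Si}. Esnault \cite{E1} later gave other constructions of refined classes lifting $w_n$. Her survey \cite{E2} refers back to \cite{BE} for the theorem itself, and we know of no other proof.

\subsection{}
We work directly with the Chern-Simons form. An algebraic frame of $E$ over a dense open set $U$ gives an ordinary cohomology class $w\in H^{2n-1}(U,\C)$. For a suitable frame we show:
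\begin{enumerate}
\item[(a)] $w$ is real;
\item[(b)] the boundary of $w$ in $H^{2n}(X,U;\C)$ is the class of a cycle representing $c_n(E)$;
\item[(c)] $w$ lies in $F^n$, where $F$ is the Hodge filtration.
\end{enumerate}
The theorem follows because a Hodge structure of weight $2n-1$ has no nonzero real element in $F^n$.

The simplification lies mainly in (b) and (c). We embed $X$ in a smooth projective variety $M$ to which $E$ extends, and take $U=X\cap C$, where $C\subset M$ is an open affine space. A Chern form $\gamma$ on $M$ has a primitive $\eta$ on $C$, where the bundle is trivial, and a primitive $\tau$ on $X$, where it is flat. Then $w=[\eta-\tau]$. The relative class $[\gamma,\eta]$ of the pair $(M,C)$ gives (b), and the relative class $[\gamma,\tau]$ of the pair $(M,X)$ gives (c).

Besides Chern-Weil theory and cycle classes, we use four general results, each stated where it is needed. They are Grothendieck's comparison theorem, the Bloch-Ogus injectivity theorem, Deligne's mixed Hodge theory, and Corlette's existence theorem for harmonic metrics. All four also underlie the proof in \cite{BE}, the last one through \cite{Re} or \cite{Si}. We do not need $K$-sheaves, Deligne cohomology, the coniveau spectral sequence, or the torsion and deformation theorems mentioned above. Nothing here decides whether $w_n(E,\nabla)$ is always zero.

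\subsection{Sources of the ideas}
Properties (a)--(c) are counterparts of the propositions in \cite[\S5]{BE}. The final weight argument, and the observation that reality is enough for it, are due to Bloch and Esnault. An affine cell over a Grassmannian is used in \cite[\S2]{BE} for another purpose, to compare two connections on an affine variety. The proof of (a) adapts Reznikov's proof that the volume classes vanish \cite[2.3--2.7]{Re}. Pulling a twist of $E$ back from a Grassmannian and comparing connections of type $(1,0)$ is the method by which Soul\'e \cite{So} and Dupont, Hain and Zucker \cite{DHZ} relate Cheeger-Simons classes to Deligne cohomology. Hodge classes on an open set whose boundary is a given cycle are familiar from the theory of the Abel-Jacobi map \cite[\S9]{Ja}.

\section{Transgression}

We first recall the construction of Chern and Simons \cite{CS}. Cohomology of spaces is taken in the classical topology, with complex coefficients unless others are shown. Tate twists are omitted.

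\subsection{}
Fix a conjugation invariant polynomial $P$ on $r\times r$ matrices, homogeneous of degree $n$ and with real coefficients. It is a real polynomial in the functions $B\mapsto \Tr(B^k)$. It is also a real polynomial in the elementary symmetric functions $P_k$ of the eigenvalues, and substituting $c_k(E)$ for $P_k$ defines $c_P(E)\in CH^n(X)\otimes\R$.

For a $C^\infty$ connection $\nabla_0$ with curvature $R_0$, on a complex bundle of rank $r$ over a manifold $Y$, put
\[
P(\nabla_0)=P\Bigl(\frac{\sqrt{-1}}{2\pi}R_0\Bigr).
\]
This form is closed and represents the class $c_P$ of the bundle in cohomology. It is real if $\nabla_0$ preserves a Hermitian metric.

Let $\nabla_1=\nabla_0+a$ be a second connection, with curvature $R_1$. On the pullback of the bundle to $[0,1]\times Y$, the connection $\widetilde\nabla=\nabla_0+ta$ has curvature
\begin{equation}\label{eqn:curv}
\widetilde R=dt\wedge a+(1-t)R_0+tR_1+(t^2-t)a^2 .
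\end{equation}
Write $P(\widetilde\nabla)=\alpha_t+dt\wedge\beta_t$, where $\alpha_t$ and $\beta_t$ are forms on $Y$, and set
\[
T(\nabla_1,\nabla_0)=\int_0^1\beta_t\,dt .
\]
This form is real if $\nabla_0$ and $\nabla_1$ preserve the same metric, since $\widetilde\nabla$ then preserves it too. Writing $\equiv$ for equality modulo exact forms, one has
\begin{gather}
dT(\nabla_1,\nabla_0)=P(\nabla_1)-P(\nabla_0),\label{eqn:d}\\
T(\nabla_2,\nabla_0)\equiv T(\nabla_2,\nabla_1)+T(\nabla_1,\nabla_0).\label{eqn:add}
\end{gather}
These are Stokes' formula along the fibres of $\Delta^k\times Y\to Y$, for the simplices of dimension $k=1,2$, applied to the closed form $P(\sum t_j\nabla_j)$. The integrands are polynomial in the $t_j$. So if $Y$ and the connections are algebraic, then $T$ and the primitive implicit in \eqref{eqn:add} are algebraic forms.

\begin{lem}\label{lem:tri}
Suppose that $\nabla_0$ and $\nabla_1$ are flat, and that $a=\nabla_1-\nabla_0$ is triangular in suitable local $C^\infty$ frames. Then $T(\nabla_1,\nabla_0)=0$.
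\end{lem}

\begin{proof}
The diagonal entries of $a^2$ are $a_{jj}\wedge a_{jj}=0$. By \eqref{eqn:curv}, $\widetilde R$ is triangular with diagonal entries $dt\wedge a_{jj}$. Hence $P(\widetilde\nabla)$ is a homogeneous polynomial of degree $n\ge2$ in these entries, and it vanishes because $dt\wedge dt=0$.
\end{proof}

\subsection{The classes $w_n$}
For a frame $s$, let $d_s$ be the flat connection for which $s$ is horizontal. If $s'=sg$, then $d_s-d_{s'}$ has matrix $g^{-1}dg$ in the frame $s'$. Lemma \ref{lem:tri} therefore gives
\begin{equation}\label{eqn:frames}
T(d_s,d_{s'})=0\quad\text{if $g$ is upper or lower triangular.}
\end{equation}

Let $s$ be an algebraic frame of $E$ over a dense Zariski open set $U\subset X$. The algebraic form $T(\nabla,d_s)$ is closed by \eqref{eqn:d}. By Gaussian elimination, every invertible matrix over a local ring is a product of triangular ones. So \eqref{eqn:add} and \eqref{eqn:frames} show that a change of frame alters $T(\nabla,d_s)$ by a form which is Zariski locally exact. These forms thus define a section
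\[
w_n(E,\nabla,P)\in H^0(X,\sH^{2n-1}).
\]
This is the class of \cite{BE} multiplied by the constant $(\sqrt{-1}/2\pi)^n$, and $w_n(E,\nabla)$ is the case $P=P_n$. Put
\[
w(s)=[T(\nabla,d_s)]\in H^{2n-1}(U).
\]

\begin{lem}\label{lem:generic}
One has $w_n(E,\nabla,P)=0$ if and only if $w(s)$ restricts to zero on some dense Zariski open set $U'\subset U$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, we may take $U'$ affine. The cohomology of a smooth affine variety is computed by its global algebraic forms \cite{Gr}, so the section $w_n(E,\nabla,P)$ vanishes on $U'$. By \cite[Theorem 4.2]{BO}, a section of $\sH^q$ on a smooth variety is zero as soon as it vanishes on a dense open set.
\end{proof}

\section{Harmonic Metrics}

\subsection{}\label{subsec:corlette}
Given a Hermitian metric, any connection is uniquely a sum $\nabla^u+\psi$ of a unitary connection and a $1$-form with values in self-adjoint endomorphisms. On a complex manifold, write $\psi=\theta+\theta^*$ with $\theta$ of type $(1,0)$. We use the following theorem of Corlette \cite{Co}, in the form given in \cite[Lemma 1.1 and Theorem 1]{Si}.
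\begin{quote}
A flat bundle with semisimple monodromy on a compact K\"ahler manifold has a Hermitian metric for which $\theta\wedge\theta=0$, and hence also $\theta^*\wedge\theta^*=0$.
\end{quote}

\begin{prop}\label{prop:real}
For every algebraic frame $s$ of $E|_U$, the class $w(s)$ lies in $H^{2n-1}(U,\R)$.
\end{prop}

\begin{proof}
Filter $E$ by flat subbundles with irreducible successive quotients, and choose a $C^\infty$ splitting of the filtration. The sum of the connections on the quotients is a flat connection $\nabla^{ss}$ on the $C^\infty$ bundle $E$, with semisimple monodromy. The difference $\nabla-\nabla^{ss}$ is strictly triangular in local frames adapted to the splitting, so $T(\nabla,\nabla^{ss})=0$ by lemma \ref{lem:tri}.

Choose a metric for $\nabla^{ss}$ as in Corlette's theorem, and write $\nabla^{ss}=\nabla^u+\psi$. We claim that $T(\nabla^{ss},\nabla^u)=0$. The skew-adjoint part of the equation $(\nabla^u+\psi)^2=0$ says that $\nabla^u$ has curvature $-\psi^2$. For this pair of connections, \eqref{eqn:curv} becomes $\widetilde R=dt\wedge\psi+(t^2-1)\psi^2$, whence
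\[
\Tr(\widetilde R^k)=k(t^2-1)^{k-1}\,dt\wedge\Tr(\psi^{2k-1})+(t^2-1)^k\Tr(\psi^{2k}).
\]
Moving one factor $\psi$ around the trace shows that $\Tr(\psi^{2k})=-\Tr(\psi^{2k})=0$. For $k\ge2$ we also have $\Tr(\psi^{2k-1})=0$. Indeed, a word of odd length at least $3$ in $\theta$ and $\theta^*$ has two equal letters which are cyclically adjacent, so its trace vanishes. Thus $\Tr(\widetilde R^k)=0$ for all $k\ge 2$, and $P(\widetilde R)$ is a multiple of $(dt\wedge\Tr\psi)^n=0$. This proves the claim.

Finally, let $e$ be the orthonormal frame on $U$ obtained from $s$ by the Gram-Schmidt process. The change of frame is triangular, so $T(d_e,d_s)=0$ by \eqref{eqn:frames}. Now \eqref{eqn:add} gives, on $U$,
\begin{align*}
T(\nabla,d_s)&\equiv T(\nabla,\nabla^{ss})+T(\nabla^{ss},\nabla^u)+T(\nabla^u,d_e)+T(d_e,d_s)\\
&=T(\nabla^u,d_e).
\end{align*}
The last form is real, because $\nabla^u$ and $d_e$ preserve the same metric.
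\end{proof}

\section{An Affine Cell}

\subsection{Relative cohomology}\label{subsec:rel}
Let $Y$ be an open subset or a closed submanifold of a manifold $N$, and write $\sA^k$ for $C^\infty$ complex $k$-forms. The groups $H^k(N,Y)$ are computed by the complex
\[
\sA^k(N)\oplus\sA^{k-1}(Y),\qquad d(\alpha,\beta)=(d\alpha,\ \alpha|_Y-d\beta).
\]
The maps in the exact sequence
\begin{equation}\label{eqn:les}
H^{k-1}(N)\to H^{k-1}(Y)\xrightarrow{\ \partial\ }H^k(N,Y)\to H^k(N)
\end{equation}
are restriction, $\partial[\beta]=[0,\beta]$, and $[\alpha,\beta]\mapsto[\alpha]$ (see \cite[\S6]{BT}).

If $N$ is a smooth variety and $Y$ is Zariski open, a cycle $Z$ of codimension $n$ supported on $N-Y$ has a class $[Z]\in H^{2n}(N,Y)$ lifting its usual cohomology class \cite[\S19.1]{Fu}.

We need the following facts from Hodge theory (\cite[2.3.5]{D2}, \cite[8.3.8--8.3.9]{D3}; see also \cite[\S\S3.4, 5.5]{PS}).
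\begin{enumerate}
\item[(H1)] For a variety $N$ and a closed subvariety $Y$, possibly empty, $H^k(N,Y)$ has a mixed Hodge structure. It is functorial in the pair, and the maps in \eqref{eqn:les} are morphisms of mixed Hodge structures.
\item[(H2)] If $N$ and $Y$ are smooth and projective, the Hodge filtration is by construction induced by the subcomplexes $F^p\sA^\bullet(N)\oplus F^p\sA^{\bullet-1}(Y)$. Here $F^p$ denotes the forms with at least $p$ holomorphic differentials in each term.
\item[(H3)] Morphisms of mixed Hodge structures are strict for both filtrations. In particular, a bijective morphism is an isomorphism. Also, the image of a pure structure, with the filtrations induced from the target, is pure of the same weight.
\end{enumerate}

\subsection{Construction}\label{subsec:cell}
Choose an embedding $X\subset\mathbb P^m$ such that $E(1)$ is generated by its global sections. Let $G$ be the Grassmannian of rank $r$ quotients of $H^0(X,E(1))$, with universal quotient bundle $Q$, and put
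\[
M=G\times\mathbb P^m,\qquad V=Q\boxtimes\sO(-1).
\]
The natural map $X\to M$ is a closed embedding, and $V|_X=E$. Let $C\subset M$ be a product of standard affine charts of $G$ and $\mathbb P^m$, chosen to contain a point of $X$. Then $C$ is an affine space, and $V|_C$ has an algebraic frame $s$. We also write $s$ for the resulting frame of $E$ on the dense open set $U=X\cap C$.

\begin{prop}\label{prop:cell}
For this frame the following hold.
\begin{enumerate}
\item[(i)] There is a cycle $Z$ with real coefficients, supported on $X-U$ and representing $c_P(E)\in CH^n(X)\otimes\R$, such that $\partial w(s)=[Z]$ in $H^{2n}(X,U)$.
\item[(ii)] The class $w(s)$ lies in $F^nH^{2n-1}(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nabla'$ be the Chern connection of any Hermitian metric on $V$. Define
\[
\gamma=P(\nabla')\ \text{ on }M,\qquad
\eta=T(\nabla',d_s)\ \text{ on }C,\qquad
\tau=T(\nabla'|_X,\nabla)\ \text{ on }X.
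\]
Since $d_s$ and $\nabla$ are flat, \eqref{eqn:d} gives $d\eta=\gamma|_C$ and $d\tau=\gamma|_X$. We thus have two relative classes
\[
[\gamma,\eta]\in H^{2n}(M,C),\qquad [\gamma,\tau]\in H^{2n}(M,X).
\]
By \eqref{eqn:add}, $w(s)=[\eta|_U-\tau|_U]$. Restrict the first class to $(X,U)$ and subtract the coboundary $d(\tau,0)=(\gamma,\tau)$. Restrict the second to $(C,U)$ and subtract the coboundary $d(\eta,0)=(\gamma,\eta)$. This gives
\begin{align}
[\gamma,\eta]|_{(X,U)}&=[0,\eta-\tau]=\partial w(s)&&\text{in }H^{2n}(X,U),\label{eqn:first}\\
[\gamma,\tau]|_{(C,U)}&=[0,\tau-\eta]=-\partial w(s)&&\text{in }H^{2n}(C,U).\label{eqn:second}
\end{align}

(i) As $V|_C$ is trivial, the localization sequence for Chow groups \cite[\S1.8]{Fu} shows that $c_P(V)$ is represented by a real cycle $Z_M$ supported on $M-C$. The classes $[Z_M]$ and $[\gamma,\eta]$ in $H^{2n}(M,C)$ have the same image $[\gamma]$ in $H^{2n}(M)$. Since $H^{2n-1}(C)=0$, they are equal.

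Let $Z$ be a cycle on $X\cap|Z_M|\subset X-U$ representing the refined intersection product of $X$ and $Z_M$ \cite[\S8.1]{Fu}. It represents $c_P(V)|_X=c_P(E)$. Cycle classes with supports are compatible with this product \cite[\S19.2]{Fu}, that is, $[Z]=[Z_M]|_{(X,U)}$. Now (i) follows from \eqref{eqn:first}.

(ii) The Chern form $\gamma$ has type $(n,n)$. In a local holomorphic frame of $E$, the matrices of $\nabla$ and $\nabla'|_X$ have type $(1,0)$. So the matrix of the connection $\widetilde\nabla$ joining them has entries in the ideal of forms on $[0,1]\times X$ generated by the differentials $dz_j$ of local holomorphic coordinates. This ideal is stable under $d$. It therefore contains the entries of $\widetilde R$, and its $n$-th power contains $P(\widetilde\nabla)$. Hence $\tau\in F^n\sA^{2n-1}(X)$.

By (H2), $[\gamma,\tau]\in F^nH^{2n}(M,X)$. By (H1) and \eqref{eqn:second}, it follows that $\partial w(s)\in F^nH^{2n}(C,U)$. Since $C$ is contractible, the map
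\[
\partial:H^{2n-1}(U)\to H^{2n}(C,U)
\]
is bijective. By (H1) and (H3) it is an isomorphism of mixed Hodge structures, and (ii) follows.
\end{proof}

\section{The Griffiths Group}\label{sec:griff}

\subsection{}\label{subsec:griff}
As in \cite[\S5.1]{BE}, let $CH^n_1(X)$ be the image of the group of codimension $n$ cycles in
\[
\varinjlim_{U'}H^{2n}(X,U';\Z),
\]
where $U'$ runs over the dense Zariski open subsets of $X$. By definition, $\Griff^n(X)$ is the kernel of $CH^n_1(X)\to H^{2n}(X,\Z)$. A rational equivalence takes place on subvarieties of codimension $n-1\ge1$, so $CH^n_1(X)$ is a quotient of $CH^n(X)$. Since $P(\nabla)=0$, the image of $c_P(E)$ lies in $\Griff^n(X)\otimes\R$.

Tensoring with $\R$ is exact and commutes with direct limits, so
\[
\Griff^n(X)\otimes\Q\ \subset\ \Griff^n(X)\otimes\R\ \subset\ \varinjlim_{U'}H^{2n}(X,U').
\]
By the first inclusion, theorem \ref{thm:main} is the case $P=P_n$ of the following statement.

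\begin{thm}
Let $(E,\nabla)$ be a flat algebraic bundle on a smooth connected complex projective variety $X$, and let $P$ be a real homogeneous invariant polynomial of degree $n\ge2$. Then $w_n(E,\nabla,P)=0$ in $H^0(X,\sH^{2n-1})$ if and only if $c_P(E)=0$ in $\Griff^n(X)\otimes\R$.
\end{thm}

\begin{proof}
Take $U$, $s$ and $Z$ as in \ref{subsec:cell} and proposition \ref{prop:cell}. For a dense Zariski open set $U'\subset U$, put $w'=w(s)|_{U'}$. By propositions \ref{prop:real} and \ref{prop:cell}, the class $w'$ is real, lies in $F^nH^{2n-1}(U')$, and satisfies $\partial w'=[Z]$ in $H^{2n}(X,U')$.

By lemma \ref{lem:generic}, $w_n(E,\nabla,P)=0$ if and only if $w'=0$ for some $U'$. By the second inclusion above, $c_P(E)=0$ in $\Griff^n(X)\otimes\R$ if and only if $\partial w'=0$ for some $U'$. It remains to show that $\partial w'=0$ implies $w'=0$.

If $\partial w'=0$, then \eqref{eqn:les} shows that $w'$ belongs to
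\[
I=\operatorname{Image}\bigl(H^{2n-1}(X)\to H^{2n-1}(U')\bigr).
\]
By (H3), $I$ is a pure Hodge structure of weight $2n-1$, with $F^nI=I\cap F^nH^{2n-1}(U')$. As $w'$ is real,
\[
w'\in F^nI\cap\overline{F^nI}=0.\qedhere
\]
\end{proof}

\end{document}
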